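\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\vol}{vol}

\title{Counting hyperbolic Coxeter groups in dimension 21 and below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $H^{21}$ contains infinitely many finite-volume Coxeter polyhedra. For $n=21$, and for $4\le n\le19$ with $n\ne16$, the number of Coxeter polyhedra in $H^n$ of volume at most $V$ lies between two exponential functions of $V$; the upper bound holds for all $n\ge4$. For $4\le n\le12$, $n=14$ and $n=18$, the number of commensurability classes also grows exponentially. The constructions extend Allcock's doubling trick to walls meeting at angle $\pi/3$, and apply it to faces of Conway's polyhedron in $H^{25}$.
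\end{abstract}

\maketitle

\section{Introduction}

We prove three theorems on the number of Coxeter polyhedra in hyperbolic space $H^n$, meaning convex polyhedra whose dihedral angles have the form $\pi/m$ with $m\ge2$ an integer. Let $N_n(V)$ be the number of isometry classes of those with volume at most $V$. Two of them are commensurable if their reflection groups share a finite-index subgroup after conjugation.

\begin{theorem}\label{thm-21}
The finite-volume Coxeter polyhedra in $H^{21}$ fall into infinitely many isometry classes.
\end{theorem}

\begin{theorem}\label{thm-growth}
Suppose $n=21$, or $4\le n\le19$ and $n\neq16$. Then there are constants $c,C>0$ such that
\[
e^{cV}\le N_n(V)\le e^{CV}
\]
for all large $V$. The upper bound holds for every $n\ge4$.
\end{theorem}

\begin{theorem}\label{thm-comm}
Suppose $4\le n\le12$, $n=14$ or $n=18$. Then there is $c>0$ such that, for all large $V$, the noncompact nonarithmetic Coxeter polyhedra in $H^n$ of volume at most $V$ fall into at least $e^{cV}$ commensurability classes.
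\end{theorem}

Allcock \cite{allcock} found infinitely many finite-volume Coxeter polyhedra in $H^n$ for $n\le19$, and an exponential lower bound on $N_n(V)$ for these $n$ other than $16$ and $17$. He pointed out that $21$, the dimension of Borcherds' example \cite{borcherds1}, was the one dimension with a known example but no known infinite family. Theorem~\ref{thm-21} settles that case. The new parts of Theorem~\ref{thm-growth} are the lower bounds for $n=17$ and $21$, and the upper bound. The latter shows that exponential growth is the true rate, both here and in Theorem~\ref{thm-comm}. For hyperbolic manifolds the corresponding counts are superexponential \cite{bglm,gl}.

Each of Allcock's families lies in one commensurability class. For $n\geq4$, infinitely many classes were first obtained by Bogachev, Douba and Raimbault \cite{bdr}. They treated compact polyhedra in $H^4$ and $H^5$, applying the method of Raimbault \cite{raimbault} to Makarov's garlands. Guo, Ma, Zang and Zheng \cite{gmzz} then proved Theorem~\ref{thm-comm} for $n=4,5,6,7,9$. So its new cases are $n=8,10,11,12,14,18$. It now covers every dimension $n\ge4$ in which, to our knowledge, a nonarithmetic Coxeter polyhedron has been found; see Vinberg \cite{vinberg-nonarith}. Like Vinberg we obtain nonarithmetic polyhedra by gluing two arithmetic ones, after Gromov and Piatetski-Shapiro \cite{gps}, and we claim no novelty for that step. The idea of varying a gluing pattern to vary the commensurability class is from \cite{raimbault,gl,bdr}. We separate the classes by a counting argument, which needs only one copy of the second piece.

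We have not decided whether $N_{16}(V)$ grows exponentially. Nor do we have anything new on existence in $H^{20}$, or on infinite families of compact polyhedra in $H^7$ and $H^8$.

All our families come from one construction. Let $P$ be a Coxeter polyhedron and $S$ its set of walls, each identified with the reflection across it. Following \cite{allcock}, a \emph{doubling wall} is one whose angles with the walls it meets are all even submultiples of $\pi$. We call $J\subseteq S$ a \emph{tripling set} if
\begin{itemize}
\item any two walls in $J$ are disjoint or meet at angle $\pi/3$, and
\item a wall in $J$ and a wall outside $J$ are disjoint or meet at an even submultiple of $\pi$.
\end{itemize}
For instance, pairwise disjoint doubling walls form a tripling set.

Let $T$ be a finite rooted tree with edges labeled by elements of $J$, the labels at each vertex being distinct. We call $T$ \emph{admissible} if, whenever $s,t\in J$ meet at angle $\pi/3$, deleting all edges not labeled $s$ or $t$ leaves only components with one or three vertices. For a vertex $v$, let $g_v$ be the product of the labels along the path from the root to $v$, in that order.

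\begin{lemma}\label{lem-tree}
If $J$ is a tripling set and $T$ is admissible, then $P_T=\bigcup_v g_vP$ is a Coxeter polyhedron, tiled by one copy of $P$ for each vertex of $T$. The wall of $g_vP$ corresponding to $s\in S$ lies in the boundary of $P_T$ exactly when no edge at $v$ is labeled $s$. The subset $P_T$ of $H^n$ determines the rooted labeled tree $T$.
\end{lemma}

The simplest case is the union of $P$ with its mirror images across all walls of $J$ at once. Each angle $\pi/3$ between two of these walls is then tripled, and so disappears. Such angles are what obstruct the doubling of Borcherds' polyhedron. For abstract Coxeter groups with all labels $3$ or $\infty$, the existence of a proper reflection subgroup of finite index is a special case of a theorem of Felikson, Fintzen and Tumarkin \cite{fft}. The lemma combines that phenomenon with the trees of \cite[Section~4]{allcock}.

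Section~\ref{sec-construction} proves the lemma, Theorem~\ref{thm-21} and the lower bound in Theorem~\ref{thm-growth}. Section~\ref{sec-hybrids} describes the nonarithmetic polyhedra. Section~\ref{sec-upper} proves the upper bound, and Section~\ref{sec-comm} uses it to prove Theorem~\ref{thm-comm}.

For standard facts on Coxeter polyhedra we refer to \cite{vinberg-survey}. We use the hyperboloid model in $\R^{n,1}$, and write $x^2$ for $x\cdot x$. Walls and ridges are faces of codimension one and two. The words `meet' and `disjoint' refer to $H^n$, so parallel walls are disjoint. The reflection group of $P$ is $W(P)$, and the translates of $P$ are its chambers. If $P$ has finite volume then its closure in the projective model is a polytope. The normals of its walls then span $\R^{n,1}$ and cannot be split into two mutually orthogonal nonempty sets.

\section{Construction of polyhedra from trees}\label{sec-construction}

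We first prove Lemma~\ref{lem-tree} and deduce a criterion for exponential growth. Then we check the criterion for two faces of Conway's polyhedron.

\begin{proof}[Proof of Lemma~\ref{lem-tree}]
Let each $s\in S$ act on the vertices of $T$ by exchanging the ends of every edge labeled $s$ and fixing all other vertices. We check the Coxeter relations $(st)^m=1$. If neither $s$ nor $t$ is in $J$ then both act trivially. If just one is in $J$ then $m$ is even and the other acts trivially. If both are in $J$ then $m=3$. By admissibility, each orbit of $\langle s,t\rangle$ is then a point or a three-element set on which $s$ and $t$ are distinct transpositions. So we have a transitive right action of $W=W(P)$, in which $g_v$ sends the root to $v$.

Let $H$ be the stabilizer of the root. The $g_v$ represent its right cosets, so by Schreier's lemma $H$ is generated by the elements $g_vsg_{vs}^{-1}$. Such an element is trivial if $vs\ne v$, and is the reflection $g_vsg_v^{-1}$ if $vs=v$. Thus $H$ is a reflection group. Its chamber containing $P$ is a Coxeter polyhedron made of $[W:H]$ chambers of $W$, and $[W:H]$ is the number of vertices of $T$.

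The only mirror of $W$ separating $g_vP$ from $g_vsP$ is that of $g_vsg_v^{-1}$, and this reflection lies in $H$ if and only if $vs=v$. Following the edges of $T$, we see that the chamber of $H$ contains every $g_vP$. By counting, it equals $P_T$. The same observation identifies its boundary. Finally, $P_T$ determines $H$, and $T$ is the coset graph of $H$ with its loops removed.
\end{proof}

The next lemma lets us pass from distinct subsets of $H^n$ to distinct isometry classes.

\begin{lemma}\label{lem-frame}
Suppose each member of a set of polyhedra in $H^n$ has at most $N$ walls, and that some $n+1$ linearly independent unit vectors are outward normals of walls of every member. Then at most $N^{n+1}$ members lie in any one isometry class.
\end{lemma}

\begin{proof}
Fix a member $R$. An isometry $\phi$ carrying a member to $R$ sends the given vectors to outward unit normals of $R$. Their images determine $\phi$, and hence the member $\phi^{-1}R$.
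\end{proof}

\begin{theorem}\label{thm-criterion}
Suppose a finite-volume Coxeter polyhedron $P$ in $H^n$ has a tripling set $J$ containing three pairwise disjoint walls $s_1,s_2,s_3$. Then $N_n(V)\ge e^{cV}$ for some $c>0$ and all large $V$.
\end{theorem}

\begin{proof}
Consider words $a_1\cdots a_{2k}$ in $s_1,s_2,s_3$ that begin with $s_1s_2$ and have no two consecutive letters equal. There are $4^{k-1}$ of them. Given one, take a path $v_0,\dots,v_{2k}$ with root $v_0$ and edge labels $a_1,\dots,a_{2k}$. Call $v_1,v_3,\dots,v_{2k-1}$ the centers. At each center attach $|J|-2$ leaves, using the labels not yet present there. The resulting tree $T$ has $k|J|+1$ vertices, and it may be that the last letter cannot be recovered from it. The other letters can, as they label the path from the root through the centers. So for $k\ge2$ we get at least $4^{k-1}/2$ different rooted labeled trees.

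Suppose $s,t\in J$ meet at angle $\pi/3$. Each center has both an $s$-edge and a $t$-edge. No other vertex has both, since it is a leaf or has labels only among the disjoint walls $s_i$. Every edge has exactly one center as an end. Hence $T$ is admissible, and Lemma~\ref{lem-tree} gives at least $4^{k-1}/2$ distinct Coxeter polyhedra $P_T$. They have volume $(k|J|+1)\vol P$ and at most $(k|J|+1)|S|$ walls.

Write $e_s$ for the outward unit normal of $s\in S$. From the root we see that $e_s$ is an outward normal of every $P_T$, for each $s\ne s_1$. From the leaf $s_1s_3P$ we see that so is
\[
s_1s_3e_{s_1}=(4b^2-1)e_{s_1}+2b\,e_{s_3},\qquad\text{where } b=-e_{s_1}\cdot e_{s_3}\ge1.
\]
These vectors span $\R^{n,1}$. By Lemma~\ref{lem-frame}, the number of isometry classes among the $P_T$ is at least $4^k$ divided by a polynomial in $k$. Their volume is linear in $k$, and the theorem follows.
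\end{proof}

We recall what we need about Conway's polyhedron in $H^{25}$, from \cite[Section~2]{allcock}; the original sources are \cite{borcherds1,borcherds2,splag}. Its simple roots are vectors of norm $2$ in the even unimodular lattice $\II_{25,1}$. We identify them with the nodes of its Coxeter diagram $\Lambda$. Distinct roots have nonpositive integer inner products, with $0$ for unjoined nodes and $-1$ for singly joined ones.

A spherical subdiagram $\sigma$ defines a face of dimension $25-|\sigma|$, lying in $\sigma^\perp$. Suppose $\sigma$ is nonempty, has no component $A_k$ or $D_5$, and $|\sigma|\le23$. Then this face is a Coxeter polyhedron of finite volume. Its walls correspond to the \emph{extensions} of $\sigma$, that is, the nodes $w\notin\sigma$ with $\sigma\cup\{w\}$ spherical. Two such walls meet if and only if adjoining both nodes gives a spherical diagram. An extension $w$ is joined to at most one node of $\sigma$, and then by a single bond. Let $\omega_w$ be the fundamental weight of $\sigma$ at that node, or $0$ if there is none. The outward normal of the wall is the projection $w'=w+\omega_w$ of $w$ to $\sigma^\perp$, and
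\begin{equation}\label{eq-proj}
w'\cdot x'=w\cdot x-\omega_w\cdot\omega_x
\end{equation}
for any extensions $w$ and $x$.

\begin{example}\label{eg-d4}
\textsl{Tripling sets in $H^{21}$ and $H^{17}$.}
The diagram $\Lambda$ contains a $D_4$ diagram $\delta_0$, and the nodes not joined to it form the incidence graph of the projective plane over $\mathbb F_4$ \cite[Example~2.6]{allcock}. In this graph, a line $\ell$ and three of its points $p_1,p_2,p_3$ form a second $D_4$ diagram $\delta$. Take $\sigma=\delta$ or $\sigma=\delta\cup\delta_0$. The corresponding face $P$ has dimension $21$ or $17$; the first is Borcherds' polyhedron. Let $J$ consist of the extensions joined to $\delta$.

An extension joined to a $D_4$ is joined to one of its three ends. The fundamental weights at these ends have norm $1$ and mutual inner products $1/2$. So \eqref{eq-proj} shows that $w'$ is a unit vector for $w\in J$. It also shows that for distinct $w,x\in J$, the product $w'\cdot x'$ is $-1/2$ or at most $-1$. These walls therefore meet at angle $\pi/3$ or are disjoint.

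If $w\in J$ and $x$ is an extension outside $J$, then $x'$ has norm $1$ or $2$, and $w'\cdot x'=w\cdot x$ is an integer. These walls therefore meet at angle $\pi/2$ or $\pi/4$, or are disjoint. Thus $J$ is a tripling set.

Each of the four lines through $p_1$ other than $\ell$ is joined to $p_1$ and to no other node of $\sigma$. It extends $\delta$ to $D_5$, so it lies in $J$. Any two of these lines $w,x$ have $w'\cdot x'=0-1=-1$. So $J$ contains four pairwise disjoint walls.
\end{example}

Theorem~\ref{thm-criterion} and this example prove Theorem~\ref{thm-21} and the lower bound of Theorem~\ref{thm-growth} for $n=17$ and $21$. The other cases of the lower bound are in \cite[Theorem~1.2]{allcock}.

\section{Explicit nonarithmetic polyhedra}\label{sec-hybrids}

In this section $4\le n\le12$, $n=14$ or $n=18$. We find two faces of Conway's polyhedron that can be glued together, and then enlarge one of them using Lemma~\ref{lem-tree}.

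\begin{theorem}\label{thm-pieces}
There are finite-volume Coxeter polyhedra $Q,Q'$ in $H^n$, on opposite sides of a common wall $F$ with unit normal $e$, such that:
\begin{enumerate}
\item $F$ is noncompact, and orthogonal to every other wall of $Q$ or $Q'$ that it meets;
\item $Q$ has doubling walls $F_1,F_2$ with $F,F_1,F_2$ pairwise disjoint;
\item $W(Q)$ is arithmetic;
\item the walls of $Q$ have normals in $M\oplus\Q\lambda e$ and those of $Q'$ have normals in $M\oplus\Q\lambda'e$, where $\{\lambda,\lambda'\}=\{1,\sqrt2\}$ and $M$ is a rational form of $e^\perp$ on which the inner product is rational.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the description of the extensions of a $D_6\subset\Lambda$ in \cite[Section~3]{allcock}. A duad is a two-element subset of $\{\infty,0,1,2,3,4\}$, and a syntheme is a partition of this set into three duads. The extensions to $D_7$ are named by the duads containing $\infty$. The extensions to $D_6A_1$ are named by the other duads and by the synthemes. Among all these nodes, the only bonds are single bonds from each syntheme to its three duads. There is also an extension $d=01|234$ to $E_7$, whose neighbors among the duads and synthemes are
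\[
01,\quad \infty0,\quad \infty1,\quad \infty2.03.14,\quad \infty3.04.12,\quad \infty4.02.13 .
\]
Put $y=\infty2$, $z_1=\infty2.01.34$ and $z_2=\infty2.04.13$. We write
\[
D_7=D_6\cup\{y\},\qquad E_7=D_6\cup\{d\},\qquad E_8=D_6\cup\{d,y\}.
\]
Consider the two sequences of nodes
\begin{align*}
&\infty0.13.24,\ \infty3.01.24,\ 24,\ \infty1.03.24,\ 03,\ \infty4.03.12,\ 12,\ \infty0.12.34,\ 34;\\
&\infty1.04.23,\ \infty4.01.23,\ 23,\ \infty0.14.23,\ 14,\ \infty3.02.14 .
\end{align*}
By the rules just given, the first $k\ge4$ terms of either sequence form a $D_k$, and there are no bonds between the two sequences. No term is joined to $E_8$ or to $z_2$, and the only term joined to $z_1$ is $34$. Let $X$ consist of the first $a$ terms of the first sequence and the first $b$ of the second, as follows:
\[
\begin{array}{c|ccccccccccc}
n&18&14&12&11&10&9&8&7&6&5&4\\ \hline
a&0&4&6&7&8&9&6&7&8&7&8\\
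b&0&0&0&0&0&0&4&4&4&6&6
\end{array}
\]
Let $A$, $B$ and $F$ be the faces defined by $D_7\cup X$, $E_7\cup X$ and $E_8\cup X$. Then $A$ and $B$ are finite-volume Coxeter polyhedra of dimension $18-a-b=n$, and $F$ is a wall of each. We place isometric copies of $A$ and $B$ in $H^n$, on opposite sides of $F$.

The nodes $E_8\cup\{z_2\}$ form an affine diagram $\tilde E_8$ not joined to $X$. Its null vector is an ideal point of $F$, so $F$ is noncompact. Suppose another wall of $A$ or $B$, with node $w$, meets $F$. Then $E_8\cup X\cup\{w\}$ is spherical, so $w$ is not joined to $E_8$. Hence $w'$ is orthogonal to the span of $E_8$. This span contains the normal $d'$ of $F$ in $A$ and the normal $y'$ of $F$ in $B$. This proves (1) for $A$ and $B$.

Next let $\sigma$ be $D_7\cup X$ or $E_7\cup X$, and let $L=\sigma^\perp\cap\II_{25,1}$. The possible extensions $w$ are listed below. The entries come from the norm of $\omega_w$ and its order modulo the root lattice.
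\[
\begin{array}{l|c|c}
\text{effect of }w&(w')^2&\text{a multiple lying in }L\\ \hline
\text{new component }A_1&2&w'\\
D_k\to D_{k+1}&1&2w'\\
D_6\to E_7\text{ or }E_7\to E_8&1/2&2w'\\
D_7\to E_8&1/4&4w'
\end{array}
\]
In each case $2w'/(w')^2\in L$, and $w'\cdot L=w\cdot L\subseteq\Z$. So the reflection in $w'$ preserves $L$. Having finite covolume, $W(A)$ and $W(B)$ are therefore arithmetic. Let $M$ be the orthogonal complement of $E_8\cup X$ in $\II_{25,1}\otimes\Q$. The normals of $A$ lie in $M\oplus\Q d'$, with $(d')^2=1/4$. Those of $B$ lie in $M\oplus\Q y'$, with $(y')^2=1/2$. This proves (4) for $A$ and $B$.

For (2) we use \cite[Corollary~2.3]{allcock}: extensions joined to the same component $D_k$, $k\ge7$, give pairwise disjoint doubling walls. If $n\ne9$, this applies to the extensions $d,z_1,z_2$ of $D_7\cup X$, and we take $Q=A$ and $Q'=B$.

If $n=9$, it applies to the extensions $z_1$ and $\infty1.02.34$ of $E_7\cup X$, each of which enlarges $X=D_9$ to $D_{10}$. Call the corresponding walls of $B$, in this order, $Z$ and $U$. The wall $Z$ misses $F$ because $z_1$ is joined to $E_8$, while $U$ meets $F$, necessarily at a right angle. Let $\zeta$ be the reflection in $Z$. The double $B_1=B\cup\zeta B$ is a Coxeter polyhedron with doubling walls $F$, $\zeta F$ and $\zeta U$, and the first misses the other two. Let $\rho$ be the reflection in $\zeta U$, and put $Q=B_1\cup\rho B_1$ and $Q'=A$. The walls $F$, $\rho F$ and $\zeta F\cup\rho\zeta F$ of $Q$ are pairwise disjoint, and each is orthogonal to the walls it meets. This gives (1) and (2). Properties (3) and (4) persist because $W(Q)$ has index $4$ in $W(B)$.
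\end{proof}

Let $f,s_1,s_2$ be the reflections in $F,F_1,F_2$. By a \emph{word} we now mean a word in these three letters that begins with $s_1$ and has no two consecutive letters equal. A word $\alpha$ labels a path, rooted at its initial vertex. This path is admissible for the tripling set $\{f,s_1,s_2\}$, so Lemma~\ref{lem-tree} gives a Coxeter polyhedron $Q_\alpha$. Define
\[
R_\alpha=Q_\alpha\cup Q'.
\]

\begin{lemma}\label{lem-hybrid}
Each $R_\alpha$ is a noncompact nonarithmetic Coxeter polyhedron of finite volume. Different words give different subsets of $H^n$. Some $n+1$ linearly independent unit vectors are outward normals of every $R_\alpha$.
\end{lemma}

\begin{proof}
The wall $F$ and all walls of $Q$ meeting it lie in the boundary of $Q_\alpha$. So $F$ is an entire wall of $Q_\alpha$, and is orthogonal to its neighbors. Both $Q_\alpha$ and $Q'$ lie in the convex prism of points whose orthogonal projection to the hyperplane $e^\perp$ lies in $F$. A segment from one to the other therefore crosses that hyperplane in $F$, so $R_\alpha$ is convex. The walls adjacent to $F$ merge in pairs, and each remaining dihedral angle is one of $Q_\alpha$ or $Q'$. Thus $R_\alpha$ is a Coxeter polyhedron, and it is noncompact because $F$ is. It determines $Q_\alpha$, and hence $\alpha$.

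The merged walls have normals in $M$, and these are the normals of the walls of $F$. Since $F$ has finite volume, they span $M$ and are connected under the relation of non-orthogonality. Each of $Q_\alpha$ and $Q'$ has a wall other than $F$ whose normal is not orthogonal to $e$. Otherwise it would be a whole half of the prism, which has infinite volume. By (4), and because $W(Q)$ preserves $M\oplus\Q\lambda e$, we may scale these two normals to be
\[
p=p_0+\lambda e,\qquad q=q_0+\lambda'e,\qquad\text{with } p_0,q_0\in M\setminus\{0\}.
\]
The wall with normal $q$ and the merged walls have outward normals independent of $\alpha$, and these span $\R^{n,1}$. This proves the last assertion.

Choose distinct normals $r_1,\dots,r_j\in M$ of merged walls so that consecutive terms of $q,r_1,\dots,r_j,p$ are not orthogonal. Then
\[
\frac{(p\cdot q)(q\cdot r_1)(r_1\cdot r_2)\cdots(r_j\cdot p)}{p^2\,q^2\,r_1^2\cdots r_j^2}
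\]
is a cyclic product of the Gram matrix of $R_\alpha$. Every factor is a nonzero rational number, except for $p\cdot q=p_0\cdot q_0+\sqrt2$. So the product is irrational. By Vinberg's criterion \cite{vinberg-criterion}, all cyclic products of a noncompact arithmetic Coxeter polyhedron are rational. Hence $R_\alpha$ is nonarithmetic.
\end{proof}

\section{Upper bounds}\label{sec-upper}

In this section $P$ is any finite-volume Coxeter polyhedron in $H^n$, $n\ge4$, and constants depend only on $n$. We bound first the combinatorics of $P$ and then its angles in terms of its volume. A flag is a maximal chain of proper faces of the polytope $P$, ideal vertices included.

\begin{lemma}\label{lem-flags}
There is $C_1$ such that $P$ has at most $C_1\vol P$ flags. In particular it has at most $C_1\vol P$ walls and at most $C_1\vol P$ ridges.
\end{lemma}

\begin{proof}
Samet \cite[Theorem~1.1]{samet} proved that in a connected semisimple Lie group with finite center and no compact factors, the number of conjugacy classes of maximal finite subgroups of a lattice is at most a constant times its covolume. We apply this to the orientation-preserving subgroup $W^+$ of $W=W(P)$.

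Call a face $\phi$ minimal if it is a vertex in $H^n$ or an edge with both ends ideal. Every point of $\phi$ has the same stabilizer $W_\phi$, generated by the reflections in the $n$ or $n-1$ walls containing $\phi$. The fixed set of $W_\phi\cap W^+$ in $H^n$ is exactly $\phi$. Since every finite group fixes a point, $W_\phi\cap W^+$ is a maximal finite subgroup of $W^+$. Different minimal faces give non-conjugate subgroups, because $P$ meets each $W$-orbit once. So there are $O(\vol P)$ minimal faces.

Every edge is minimal or contains a vertex in $H^n$, and such a vertex lies on $n$ edges. Every edge lies in exactly $n-1$ walls and in $2(n-1)!$ flags. The lemma follows.
\end{proof}

\begin{lemma}\label{lem-angles}
Let $\pi/m_G$ be the dihedral angle of $P$ at the ridge $G$. There is $C_2$ such that $\sum_G m_G\le C_2\vol P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-flags} it suffices to treat the ridges with $m_G\ge7$. Let $G$ be one, and put $m=m_G$ and $\theta=\pi/m$. Let $e_1,e_2$ be the outward unit normals of the walls containing $G$, and let $Y\cong H^{n-2}$ be the subspace spanned by $G$. Define $r>0$ by $\cosh r=1/(2\sin\theta)$, so that $\cosh r\ge m/2\pi\ge7/2\pi>1$.

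Let $e_3$ be the outward unit normal of any other wall. Each of $a=-e_1\cdot e_3$ and $b=-e_2\cdot e_3$ is $0$ or at least $1/2$. If they are not both $0$, then the projection of $e_3$ to the span of $e_1,e_2$ has norm
\[
\frac{a^2+b^2+2ab\cos\theta}{\sin^2\theta}\ge\cosh^2r,
\]
which means that the hyperplane $e_3^\perp$ is at distance at least $r$ from $Y$. Thus $G$ is cut out of $Y$ by the walls with $a=b=0$, and so is a finite-volume Coxeter polyhedron in $Y$. Since $n-2\ge2$, the Kazhdan--Margulis theorem \cite{km} bounds $\vol G$ below by a positive constant.

Let $U_G$ be the set of points that lie in the wedge bounded by $e_1^\perp$ and $e_2^\perp$, are within distance $r$ of $Y$, and project into $G$. The previous paragraph shows that $U_G\subseteq P$. Also
\[
\vol U_G=\theta\vol G\int_0^r\sinh t\,\cosh^{n-2}t\,dt
=\theta\vol G\,\frac{\cosh^{n-1}r-1}{n-1}\ge c_0m
\]
for a constant $c_0>0$.

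It remains to bound the number of sets $U_G$ containing a given point $x\in P$. If $x\in U_G$ then $|x\cdot e_i|\le\sinh r\sin\theta\le1/2$ for $i=1,2$. So it is enough to bound the number of outward unit normals $\nu$ of $P$ with $|x\cdot\nu|\le1/2$. Their projections $\nu+(x\cdot\nu)x$ to the Euclidean space $x^\perp$ have length at least $1$. The inner product of two different projections is $\nu\cdot\nu'+(x\cdot\nu)(x\cdot\nu')\le1/4$. So their mutual angles are at least $\arccos(1/4)$, and their number is bounded in terms of $n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-growth}]
Suppose $\vol P\le V$. The barycentric subdivision of the boundary of $P$ is a polytopal, hence shellable, simplicial $(n-1)$-sphere. By Lemma~\ref{lem-flags} it has at most $C_1V$ maximal simplices. Benedetti and Ziegler \cite{bz} showed that in each dimension the number of combinatorial types of shellable spheres is at most exponential in the number of maximal simplices.

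The face lattice of $P$ is recovered from this sphere by labeling each vertex with the dimension of its face. The labels on one maximal simplex determine all the others, so there are at most $n!$ labelings. Hence there are $e^{O(V)}$ possible combinatorial types for $P$. For each type, Lemma~\ref{lem-angles} leaves at most $2^{C_2V}$ possibilities for the sequence of integers $m_G$. These data determine $W(P)$ as an abstract group. By Mostow--Prasad rigidity they determine it up to conjugacy, and so they determine its chamber $P$ up to isometry.
\end{proof}

\section{Commensurability classes}\label{sec-comm}

We return to the polyhedra $R_\alpha$ of Section~\ref{sec-hybrids}. Commensurable ones are all tiled by a single Coxeter polyhedron. The next theorem forces this tile to be large, and a large tile can only produce few polyhedra of a given volume.

\begin{theorem}\label{thm-large}
For every $v>0$ there is an integer $r$ with the following property. If $\alpha$ begins with $(s_1s_2)^r$, then every discrete reflection group containing $W(R_\alpha)$ has covolume greater than $v$.
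\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-comm}, assuming Theorem~\ref{thm-large}]
Put $w=\vol Q'+2\vol Q$. Choose $v$ so that $(C_1u)^{2w/u}\le\sqrt2$ for all $u\ge v$, and take $r$ from Theorem~\ref{thm-large}. For $k\ge2r$, consider the $2^{k-2r}$ words $\alpha$ of length $k$ that begin with $(s_1s_2)^r$. The polyhedra $R_\alpha$ have $O(k)$ walls, and all have volume
\[
V_k=\vol Q'+(k+1)\vol Q\le kw.
\]
By Lemmas~\ref{lem-hybrid} and~\ref{lem-frame}, they represent at least $2^{k-2r}/(C_3k)^{n+1}$ isometry classes, with $C_3$ independent of $k$.

Fix one of them, $R_\alpha$. It is nonarithmetic, so by Margulis' theorem \cite[Chapter~IX]{margulis} the commensurator of $W(R_\alpha)$ in the isometry group of $H^n$ is discrete. Let $\Gamma$ be the subgroup generated by all reflections in the commensurator. Let $K$ be a chamber of $\Gamma$, and $u=\vol K$. Then $u>v$ by Theorem~\ref{thm-large}, and $K$ has at most $C_1u$ walls by Lemma~\ref{lem-flags}.

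Suppose another of our polyhedra $R_\beta$ is commensurable with $R_\alpha$. A conjugate of $W(R_\beta)$ lies in the commensurator, and hence in $\Gamma$. So $R_\beta$ is isometric to a convex union of $m=V_k/u$ chambers of $\Gamma$, one of which is $K$. Walking around a spanning tree of their adjacency graph gives a gallery from $K$, of length $2m-2$, that visits exactly these chambers. Such a gallery is specified by a sequence of walls of $K$. The number of possibilities for $R_\beta$, up to isometry, is therefore at most
\[
(C_1u)^{2m}\le(C_1u)^{2kw/u}\le2^{k/2}.
\]
So our polyhedra represent at least $2^{k/2-2r}/(C_3k)^{n+1}$ commensurability classes. Taking $k=\lfloor V/w\rfloor$ finishes the proof.
\end{proof}

For Theorem~\ref{thm-large} we need a finiteness statement about actual subgroups, as opposed to conjugacy classes.

\begin{lemma}\label{lem-finite}
Let $n\geq 4$ and $v>0$, and let $S_0$ be a finite set of reflections of $H^n$ whose normals span $\R^{n,1}$. Only finitely many discrete reflection groups of covolume at most $v$ contain $S_0$.
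\end{lemma}

\begin{proof}
By Section~\ref{sec-upper} these groups lie in finitely many conjugacy classes. So fix a group $\Gamma$ with finite-volume chamber $K$, and consider the conjugates $h^{-1}\Gamma h$ containing $S_0$. Fix $x\in H^n$ and $D>0$ such that every mirror of $S_0$ passes within distance $D$ of $x$. Multiplying $h$ on the left by an element of $\Gamma$, we may assume $hx\in K$. The images under $h$ of the mirrors of $S_0$ are mirrors of $\Gamma$ within distance $D$ of $hx$.

Each ideal vertex $\xi$ of $K$ is the center of a horoball that is moved off itself by every element of $\Gamma$ not fixing $\xi$. Every mirror meeting this horoball contains $\xi$ in its closure. If $hx$ were deeper than $D$ inside the horoball, the images of the normals of $S_0$ would all be orthogonal to $\xi$. This is impossible, since they span. So $hx$ lies in a compact subset of $K$ that does not depend on $h$.

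Only finitely many mirrors of $\Gamma$ pass within distance $D$ of this compact set. So there are finitely many possibilities for the images under $h$ of the unit normals of $S_0$, and these images determine $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}]
Let $S_0$ be the set of reflections in the walls of $Q$ other than $F_1$ and $F_2$. These walls include $F$ and its neighbors, so their normals span $\R^{n,1}$. Let $N$ be the number of groups in Lemma~\ref{lem-finite}, and put $r=N+2$. Write $g=s_1s_2$ and $S_1=S_0\cup s_1S_0s_1$.

Suppose $\alpha$ begins with $(s_1s_2)^r$, and that $W(R_\alpha)$ lies in a discrete reflection group $\Gamma$ of covolume at most $v$. For $1\le j\le r-1$, the chambers $g^jQ$ and $g^js_1Q$ of $Q_\alpha$ correspond to vertices whose only edge labels are $s_1$ and $s_2$. By Lemma~\ref{lem-tree} their other walls lie in the boundary of $Q_\alpha$. They do not lie in $F$, which is a wall of the root chamber, so they lie in the boundary of $R_\alpha$. Hence
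\[
g^jS_1g^{-j}\subseteq\Gamma\qquad(1\le j\le r-1).
\]
In particular the $N+1$ groups $g^{-j}\Gamma g^j$ all contain $S_0$, so two of them coincide. Thus $g^t$ normalizes $\Gamma$ for some $t$ with $1\le t\le r-2$.

Let $\Delta$ be the normalizer of $\Gamma$ in the isometry group of $H^n$. It is the semidirect product of $\Gamma$ with the finite symmetry group of a chamber, so it is a lattice. It contains $g^t$, and therefore contains $g^jS_1g^{-j}$ for every $j\in\Z$. These sets comprise all conjugates of $S_0$ by the dihedral group $\langle s_1,s_2\rangle$. So they generate a normal subgroup of $W(Q)$, and the quotient is generated by the images of $s_1$ and $s_2$. Together with $g^t$ they generate a subgroup of index at most $2t$ in $W(Q)$.

The lattice $\Delta$ thus contains both $W(R_\alpha)$ and a finite-index subgroup of the arithmetic lattice $W(Q)$. This makes $W(R_\alpha)$ arithmetic, contradicting Lemma~\ref{lem-hybrid}.
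\end{proof}

\end{document}
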